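\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemb}{Lemma}[thm]
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1.} }
\newcommand{\fin}{\quad$\Box$\medskip}

\begin{document}

\begin{center}{\Large\bf GENERIC DOUBLE POINTS\\[.5ex]
WITHOUT INDUCTION ON THE DEGREE}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Summary

\noindent{\em A singularity at a given point of $\PP^n$ imposes $n+1$ linear
conditions on forms of degree $d$. Alexander and Hirschowitz proved that, for
$d\geq5$, the conditions coming from any number of general points have maximal
rank. We give a short and self-contained proof, valid in every characteristic.
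A symmetry argument shows that, in any degree, maximal rank can fail only when
the numbers of conditions and of coefficients differ by less than $\binom n2$.
One differential Horace step turns this estimate into the exact result. The
induction is on $n$ alone, and its only initial case is the line. In
particular, no study of cubics or quartics is required.}

\section{Introduction}

\noindent{\bf Theorem A.} (Alexander--Hirschowitz [A], [AH2]) {\em Let $k$ be
an algebraically closed field of any characteristic, and let $n\geq1$,
$d\geq5$, $r\geq0$. The forms of degree $d$ which are singular at $r$ general
points of $\PP^n_k$ make up a vector space of dimension}
$$\max\left(0,\binom{n+d}{d}-r(n+1)\right).$$

Here is the plan. As usual in the Horace method, we move some of the points
into a hyperplane, where the theorem is known by induction. This leaves one
problem in degree $d-1$ and another in degree $d-2$ (\S3). Both have room to
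spare. For the critical values of $r$, the first has far fewer conditions than
coefficients and the second has far more. Two inequalities show that the margin
is at least $\binom n2$ as soon as $d\geq5$ (\S4).

With such a margin the two problems can be solved directly (\S5). Impose general
singular points one after another, and count the new conditions given by each.
If two consecutive counts agree, then the space of first order jets of the
linear system at a further point does not depend on the points already imposed.
It is therefore invariant under $GL_n$, and this forces the count to be $0$ or
$n+1$. So the counts fall strictly from $n+1$ to $0$, and the margin needed is
only $1+2+\cdots+(n-1)$.

The first proof of theorem A is in [A]. It was shortened in [AH2] by means of the
differential lemma of [AH1], and again by Chandler [C]. The accounts [BO] and
[HM] follow Chandler's inductive step, and Postinghel [P] gave a proof by
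degenerating $\PP^n$. These arguments use induction on both the dimension and
the degree. They must therefore pass through degrees $3$ and $4$, where the
statement has exceptions and separate arguments are needed. That part of the
work disappears here. We also do without collisions of points, curvilinear
subschemes and machine computation. We do not classify the exceptions in degrees
$d\leq4$, which are outside theorem A; for these see [BO].

Both of our tools have a history. The differential method is due to Alexander
and Hirschowitz ([AH1], [AH3]). Corollary \ref{step} is a variant of the form
which Chandler gave it (see [C] and [BO, \S6]), proved here by writing down the
limiting equations. The exchange argument of \S5 is the stationarity lemma of
\AA dlandsvik [\AA], Nenashev [N], and Blomenhofer and Casarotti [BC]. In
characteristic zero, lemma \ref{fall} is a special case of the version in [BC].
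The closest precedent for our strategy is the work of Abo, Brambilla, Galuppi
and Oneto [ABGO], who use [BC] to start a differential Horace induction for
Segre--Veronese varieties in characteristic zero (see also Ballico [B]).

We add two things. The first is the observation that stationarity gives the
margin $\binom n2$, in place of the $(n+1)^2$ stated in [BC], and that this is
small enough to remove all the auxiliary cases from the proof of theorem A. The
second is a proof of stationarity for double points in every characteristic. The
argument of [BC] needs the forms of a given degree to be an irreducible
representation, which can fail in characteristic $p$.

\section{A reformulation of the theorem}

General points lie in an affine chart, so we work in $\Aff^n$ over $k$. Forms of
degree $d$ become the space $P_d$ of polynomials of degree at most $d$, whose
dimension is $N_d=\binom{n+d}{d}$. A polynomial $F$ is {\em singular} at $z$ if
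$F(z)=0$ and $\nabla F(z)=0$.

\begin{defn}
For an $r$-tuple $X\in(\Aff^n)^r$, let $V_d(X)\subset P_d$ be the space of
polynomials singular at every point of $X$. We put
$$v_d(r)=\min_X\,\dim V_d(X),\qquad \chi_d(r)=N_d-r(n+1).$$
\end{defn}

When a system of linear equations depends polynomially on parameters, the
dimension of its space of solutions is upper semicontinuous. In particular
$\dim V_d(X)=v_d(r)$ for general $X$, that is, for all $X$ in a dense open set.
Counting equations gives $v_d(r)\geq\max(0,\chi_d(r))$. Thus theorem A is
equivalent to the following statement.

\begin{prop}\label{main}
If $d\geq5$, then $v_d(r)\leq\max(0,\chi_d(r))$ for all $n\geq1$ and $r\geq0$.
\end{prop}

\section{Preliminaries}

In this section $n,d\geq2$. We use coordinates $(x,y)$ on
$\Aff^1\times\Aff^{n-1}$, and identify the hyperplane $H=\{x=0\}$ with
$\Aff^{n-1}$. We write $G_x$ for $\partial G/\partial x$.

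\subsection*{Imposing simple points}

\begin{lem}\label{simple}
Let $W$ be a finite dimensional space of polynomials, and let $W_0$ be the
subspace of those which vanish on $H$. The members of $W$ vanishing at $a$
general points of $H$ form a space of dimension $\max(\dim W-a,\,\dim W_0)$.
\end{lem}

\pf Impose the points one at a time. As long as the remaining space is larger
than $W_0$, it has a member which is not zero on $H$, and the next general point
lowers its dimension by one.\fin

\subsection*{The differential method}

\begin{lem}\label{diff}
Let $A\in H^a$, $B\in H^b$ and $C\in(\Aff^n\setminus H)^s$. Suppose that
\begin{itemize}
\item[$(*)$] no nonzero polynomial $f(y)$ of degree at most $d$ is singular on
$A$ and vanishes on $B$.
\end{itemize}
Let $W$ be the space of all $G\in V_{d-1}(C)$ such that $G|_H$ is singular on
$B$. Then
$$v_d(a+b+s)\leq\dim\{G\in W:\ G\text{ vanishes on }A\}.$$
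\end{lem}

\pf Let $S$ be the space of polynomials $f(y)$ of degree at most $d$ singular on
$A$. For $t\in k$, consider the following linear equations on
$(f,G)\in S\times P_{d-1}$, whose coefficients are polynomials in $t$:
\begin{enumerate}
\item[(i)] $G$ vanishes on $A$;
\item[(ii)] $F=t^2f+xG$ is singular on $C$;
\item[(iii)] at each point of $B_t=\{(t,q):q\in B\}$,
$$G+tG_x=0,\qquad t\nabla_yf+\nabla_yG=0,\qquad f-G_x=0.$$
\end{enumerate}
For $t\neq0$, the three expressions in (iii) are the values at $(t,q)$ of
$$F_x,\qquad t^{-1}\nabla_yF,\qquad t^{-2}(F-tF_x).$$
So $(f,G)\mapsto F$ identifies the space of solutions with $V_d(A,B_t,C)$, which
has dimension at least $v_d(a+b+s)$. By semicontinuity, the same lower bound
holds at $t=0$.

At $t=0$ the equations say that $G$ lies in $W$ and vanishes on $A$, and that
$f(q)=G_x(0,q)$ for all $q\in B$. By $(*)$, a solution $(f,G)$ is then
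determined by $G$.\fin

\begin{cor}\label{step}
Write $\binom{n+d-1}{d}=na+b$ with $0\leq b<n$. Suppose that singularities at
$a$ general points of $\Aff^{n-1}$ impose $na$ independent conditions in degree
$d$. Then, for all $s\geq0$,
$$v_d(a+b+s)\leq\max\bigl(v_{d-1}(b+s)+b-a,\ v_{d-2}(s)\bigr).$$
\end{cor}

\pf Take $(A,B,C)$ general in $H^a\times H^b\times(\Aff^n\setminus H)^s$. The
space $S$ above has dimension $b$, so $(*)$ holds by \ref{simple}. We also have
$$\dim V_{d-1}(B,C)=v_{d-1}(b+s),\qquad \dim V_{d-2}(C)=v_{d-2}(s).$$
For the first equality, note that any $b<n$ points can be carried into $H$ by an
affine automorphism, so the minimum is attained with $B$ in $H$.

Now $V_{d-1}(B,C)$ is cut out in $W$ by the $b$ equations $G_x(0,q)=0$,
$q\in B$. Hence $\dim W\leq v_{d-1}(b+s)+b$. The members of $W$ vanishing on $H$
form the space $W_0=xV_{d-2}(C)$. Keep $B$ and $C$ fixed. Then $W$ is fixed and
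$(*)$ is a nonempty open condition on $A$, so we may choose $A$ to satisfy both
$(*)$ and the conclusion of \ref{simple}. Lemma \ref{diff} gives the
result.\fin

\section{Proof of \ref{main}}

Put $\tau=\binom n2$. All that we need in lower degree is the pair of estimates
\begin{equation}\label{est}
v_m(r)\leq\max(\tau,\chi_m(r)),\qquad v_m(r)\leq\max(0,\chi_m(r)+\tau),
\end{equation}
valid for all $m,r\geq0$. They are proved in \S5, independently of the present
section.

Fix $d\geq5$ and use induction on $n$. For $n=1$, a polynomial is singular at
distinct points $z_1,\ldots,z_r$ exactly when it is divisible by
$\prod(x-z_i)^2$, and the result follows. Let $n\geq2$, put
$M_j=N_j-N_{j-1}=\binom{n+j-1}{j}$, and write $M_d=na+b$ with $0\leq b<n$. We
first check the two margins.

\begin{lem}\label{count}
For $n\geq2$ and $d\geq5$ we have
\begin{enumerate}
\item[\bf(a)] $a-b\geq\tau$,
\item[\bf(b)] $N_d-(n+1)(a+b)\geq N_{d-2}+\tau$.
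\end{enumerate}
\end{lem}

\pf[ (of the lemma)] The identity
$$(n+2)(n+3)(n+4)=60n+(n-1)(n-2)(n+12)$$
gives
$$\frac{M_d}{n}\geq\frac{M_5}{n}=\frac{(n+1)(n+2)(n+3)(n+4)}{120}
\geq\frac{n(n+1)}2=\tau+n.$$
Thus $a\geq\tau+n$, which proves (a).

Since $N_d-N_{d-2}=na+b+M_{d-1}$, part (b) says that $M_{d-1}-a\geq\tau+nb$.
Using $M_d=\frac{n+d-1}{d}M_{d-1}$, we find
\begin{align*}
M_{d-1}-a-\frac bn&=\frac{(n-1)(d-1)}{nd}\,M_{d-1}\\
&\geq\frac{4(n-1)}{5n}\,M_4=\frac{(n-1)(n+1)(n+2)(n+3)}{30}\\
&=3\tau-1+\frac{(n-2)(n-3)(n^2+10n+4)}{30}\ \geq\ 3\tau-1.
\end{align*}
If $b=0$ we are done, as $3\tau-1\geq\tau$. If $b>0$, the integer $M_{d-1}-a$ is
at least $3\tau$, and this suffices because $nb\leq n(n-1)=2\tau$.\fin

Suppose first that $r=a+b+s$ with $s\geq0$. The induction hypothesis allows us
to apply \ref{step}, and we bound its two terms. From $N_d=N_{d-1}+na+b$ we get
$\chi_{d-1}(b+s)+b-a=\chi_d(r)$. So the first estimate in (\ref{est}) and
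\ref{count}(a) give
$$v_{d-1}(b+s)+b-a\leq\max(\tau+b-a,\,\chi_d(r))\leq\max(0,\chi_d(r)).$$
The second estimate in (\ref{est}) and \ref{count}(b) give
$$v_{d-2}(s)\leq\max(0,\,\chi_{d-2}(s)+\tau)\leq\max(0,\chi_d(r)).$$
This proves \ref{main} for $r\geq a+b$.

Finally, $\chi_d(a+b)>0$ by \ref{count}(b). By the case just proved,
singularities at $a+b$ general points impose independent conditions. The same is
then true of fewer points, which settles $r<a+b$.\fin

\section{The estimates in lower degree}

Fix any $n\geq1$ and any degree $m\geq0$, and write $V,v,\chi$ for
$V_m,v_m,\chi_m$. The estimates (\ref{est}) are clear when
$v(r)=\max(0,\chi(r))$. The following proposition gives them in the remaining
case.

\begin{prop}\label{margin}
If $v(r)>\max(0,\chi(r))$, then
$$v(r)\leq\binom n2\qquad\text{and}\qquad v(r)-\chi(r)\leq\binom n2.$$
\end{prop}

The proof rests on two lemmas. The first is the only place where the
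characteristic plays a role.

\begin{lemb}\label{insep}
Let $X$ be any tuple of points. If $\nabla F$ is identically zero for every
$F\in V(X)$, then $\dim V(X)\leq1$.
\end{lemb}

\pf In characteristic zero every such $F$ is constant. In characteristic $p$ it
is a $p$-th power. Let $G^p$ and $K^p$ be nonzero members of $V(X)$, and let $R$
be the product of the distinct irreducible factors of $G$. Both $R$ and $K$
vanish on $X$ and have degree at most $m/p$. So $RK^{p-1}$ belongs to $V(X)$,
and is itself a $p$-th power. Hence every irreducible factor of $R$ divides $K$.

By symmetry, all nonzero members of $V(X)$ have the same zero set. Evaluation at
a point outside this set is then injective on $V(X)$.\fin

\begin{lemb}\label{fall}
The numbers $c_r=v(r)-v(r+1)$ satisfy
$$n+1\geq c_0\geq c_1\geq\cdots\geq0,$$
and $c_r=c_{r+1}$ can hold only if the common value is $0$ or $n+1$.
\end{lemb}

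\pf Write $P_1=k\oplus L$, where $L$ is the space of linear forms. For a tuple
$X$, let $E(X)\subset P_1$ be the space of first order Taylor expansions at the
origin of the members of $V(X)$. Its dimension is $\dim V(X)-\dim V(X,0)$. A
translation takes the last point of any $(r+1)$-tuple to the origin, so
$\dim E(X)=c_r$ for general $X\in(\Aff^n)^r$. Adding a point to $X$ can only
shrink $E(X)$, and the inequalities follow.

Suppose that $c_r=c_{r+1}$. For general points $z_1,\ldots,z_{2r}$, the
inclusions
$$E(z_i,\ldots,z_{i+r-1})\supset E(z_i,\ldots,z_{i+r})\subset
E(z_{i+1},\ldots,z_{i+r})\qquad(1\leq i\leq r)$$
are equalities, since the dimensions agree. Therefore
$$E(z_1,\ldots,z_r)=E(z_{r+1},\ldots,z_{2r}).$$
Fixing the last $r$ points, we see that $E(X)$ is one and the same space $E$, of
dimension $c_r$, for all $X$ in a dense open set $U\subset(\Aff^n)^r$. (For
$r=0$ this is trivial.)

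Given $g\in GL_n$, choose $X\in U\cap g^{-1}U$. Composition with $g$ maps
$V(gX)$ onto $V(X)$, so it preserves $E$. The homotheties separate $k$ from $L$,
and $GL_n$ is transitive on $L\setminus\{0\}$. Hence $E$ is one of $0$, $k$,
$L$, $P_1$. It remains to exclude $L$ and $k$.

Fix $X\in U$. For general $z\in\Aff^n$ the translate $X-z$ is still in $U$, so
the first order expansion at $z$ of every $F\in V(X)$ lies in $E$. If $E=L$,
every such $F$ vanishes at a general point. Then $V(X)=0$ and $E=0$, a
contradiction. If $E=k$, every such $F$ has $\nabla F=0$ identically, while
$\dim V(X)\geq v(r)\geq c_r+c_{r+1}=2$. This contradicts \ref{insep}.\fin

\pf[ (of \ref{margin})] We have $v(0)=N_m$. Also $v(i)=0$ for large $i$, since a
general point imposes at least one condition on a nonzero space. Thus
$$v(r)=\sum_{i\geq r}c_i,\qquad v(r)-\chi(r)=\sum_{0\leq i<r}(n+1-c_i).$$
Both sums are positive by hypothesis. As the $c_i$ do not increase, this means
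that $r\geq1$, $c_r\geq1$ and $c_{r-1}\leq n$. By \ref{fall},
$$n\geq c_{r-1}>c_r\geq1.$$
So the nonzero terms of either sum lie between $1$ and $n-1$, and by \ref{fall}
they are distinct. Each sum is therefore at most
$1+2+\cdots+(n-1)=\binom n2$.\fin

This establishes (\ref{est}) and completes the proof of theorem A.

\end{document}
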